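\documentclass[10pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\downarrow}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

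\title[Hamiltonian Cycles in Tournaments: A Short Proof]{The Maximum Number of Hamiltonian\\ Cycles in Tournaments: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Divoux and Wang recently showed that the largest number of directed Hamiltonian cycles in an $n$-vertex tournament is
\[
    \left(\frac{\cosh 1}{\cos 1}+o(1)\right)\frac{(n-1)!}{2^n}.
\]
We give a short, self-contained proof of this theorem and of its analogue for Hamiltonian paths. The number of cycles is compared with the expected determinant of a random Laplacian. The argument needs no asymptotic formula for permanents, and it treats vertices of atypical degree in the same way as all others.
\end{abstract}

\maketitle

\section{Introduction}

Orienting each edge of a complete graph produces a \textit{tournament}. A directed cycle or path in a tournament $T$ is \textit{Hamiltonian} if it visits every vertex. Write $C(T)$ and $P(T)$ for the numbers of Hamiltonian cycles and paths of $T$, and $C(n)$ and $P(n)$ for their largest values over tournaments with $n$ vertices.

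Szele \cite{Szele} averaged over all tournaments to obtain $P(n)\ge n!/2^{n-1}$, and the same average gives $C(n)\ge (n-1)!/2^n$. Alon \cite{Alon} proved that these bounds are tight up to a factor $O(n^{3/2})$, and Friedgut and Kahn \cite{FK} lowered the exponent to slightly below $5/4$. In the other direction, Adler, Alon, and Ross \cite{AAR} gained a factor $e-o(1)$ over the average. Wormald \cite{Wormald} raised this factor above $2.85588$ for infinitely many $n$, and conjectured that the true constant is about $2.855958$.

The problem was settled by Divoux and Wang \cite{DW}, who attribute the original discovery of their argument to GPT-5.6. All four theorems below are theirs. Our contribution is a simpler proof.

\begin{theorem}\label{thm:main}
    We have
    \[
        C(n)=\left(\frac{\cosh 1}{\cos 1}+o(1)\right)\frac{(n-1)!}{2^n}\qquad(n\to\infty).
    \]
\end{theorem}

We prove the two inequalities separately.

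\begin{theorem}\label{thm:upper}
    Uniformly over tournaments $T$ with $n$ vertices,
    \[
        C(T)\le\left(\frac{\cosh 1}{\cos 1}+o(1)\right)\frac{(n-1)!}{2^n}.
    \]
\end{theorem}

When $n$ is odd, let $R_n$ be the tournament on $\mathbb Z/n\mathbb Z$ in which $i$ beats $i+1,\dots,i+\frac{n-1}2$. When $n$ is even, let $R_n$ be $R_{n+1}$ with one vertex removed.

\begin{theorem}\label{thm:lower}
    The tournaments $R_n$ satisfy
    \[
        C(R_n)=\left(\frac{\cosh 1}{\cos 1}+o(1)\right)\frac{(n-1)!}{2^n}.
    \]
\end{theorem}

The result for paths takes only a few more lines.

\begin{theorem}\label{thm:paths}
    Both $P(n)$ and $P(R_n)$ are equal to
    \[
        \left(\frac{\cosh 1}{\cos 1}+o(1)\right)\frac{n!}{2^{n-1}}.
    \]
\end{theorem}

\subsection{Proof Outline}
We keep the overall plan of \cite{DW}. Bregman's theorem shows that a tournament with many Hamiltonian cycles is nearly regular. Its adjacency matrix is then made doubly stochastic, the cycle count of such a matrix is identified with a ratio of determinants $Z$, and $Z$ is maximized. The simplifications lie in how the last three steps are carried out.

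\textit{The determinant formula.} In \cite{DW} this is derived from a uniform version of McCullagh's permanent estimate \cite{McCullagh}, which is proved there by a Wick expansion. That estimate is applied to rescaled principal submatrices, and the results are assembled by inclusion-exclusion. We work instead with a bounded complex random variable $\xi$ satisfying
\[
    \E\xi=1,\qquad \E\xi^2=\E\xi^3=\dots=0.
\]
Attach an independent copy of $\xi$ to each vertex, and multiply the weight of every arc by the variable at its head. The matrix-tree theorem lists rooted forests, and taking expectations erases each forest in which some vertex has two incoming arcs. Only unions of paths survive, and these are the objects that appear when the cycle count is expanded around the uniform matrix. The resulting random determinant is bounded by AM--GM and evaluated by a second-order Taylor expansion. A rough estimate disposes of the terms of very high degree.

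\textit{The scaling.} In \cite{DW}, vertices of atypical degree are deleted, the remaining matrix is scaled by a fixed-point argument, and the deleted vertices are restored by summing over the ways a cycle can pass through them. We normalize rows and columns alternately, as in Sinkhorn's algorithm \cite{Sinkhorn}, with one change: a line with a small sum is first padded by a constant. Each step can only increase the cycle count. Nothing is deleted, and it is enough that the average degree imbalance be $o(n)$.

\textit{The bound on $Z$.} This rests on the rearrangement idea of Fang and Huang \cite{FH}, whose results are quoted in \cite{DW}. Only an asymptotic form is needed, and we give a short proof of it.

Several other ingredients have precedents. Hamiltonian paths and cycles have been extracted from the matrix-tree theorem before; see Bj\"orklund, Kaski, and Koutis \cite{BKK} and Sawczuk and Gnang \cite{SG}. The joint law of our random variables is a classical Riesz product. The monotonicity of normalization is used for permanents by Linial, Samorodnitsky, and Wigderson \cite{LSW}. The rough estimate (Lemma \ref{lem:rough}) combines the Gaussian AM--GM bound of \cite[Section 3]{DW} with an identity of Goulden and Jackson \cite{GJ} and Liu \cite{Liu}, written as a Gaussian integral of the kind used for self-avoiding walks \cite{BIS}.

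\subsection{Further Directions}
Our determinant formula, Proposition \ref{prop:cyc}, assumes that a certain spectral norm is at most $2/3$, while \cite[Proposition 5.1]{DW} allows any constant below $1$. This costs nothing for tournaments, but one may ask for an equally short proof in the full range. Our method does not decide Wormald's conjecture \cite{Wormald} that $C(n)=C(R_n)$ for large odd $n$.

\subsection{Organization of this paper}
Section \ref{sec:prelim} fixes notation and lists the classical results we use. The determinant formula is proved in Section \ref{sec:cyc}, the scaling in Section \ref{sec:scaling}, and the bound on $Z$ in Section \ref{sec:Z}. Theorems \ref{thm:upper}, \ref{thm:lower}, and \ref{thm:paths} are deduced in Sections \ref{sec:upper}, \ref{sec:lower}, and \ref{sec:paths}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Matrices are $n\times n$ unless stated otherwise, and asymptotic statements refer to sequences of matrices with $n\to\infty$. We write $\one$ for the all-ones vector and put $J=\one\one^T/n$. The principal submatrix of $M$ on $U\subseteq[n]$ is $M[U]$. The singular values of $M$ are $\sigma_1(M)\ge\dots\ge\sigma_n(M)$. We use the spectral norm $\norm M_\op$, the Frobenius norm $\norm M_F$, the largest modulus of an entry $\norm M_\mx$, and the trace norm $\norm M_*=\sum_j\sigma_j(M)$. For complex vectors, $w^Tw=\sum_i w_i^2$ should be distinguished from $\norm w_2^2=\sum_i|w_i|^2$.

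Let $\cyc M$ be the sum of $\prod_iM_{i,\pi(i)}$ over the permutations $\pi$ of $[n]$ that have exactly one cycle, and define
\[
    \Phi(M)=\frac{n^n\cyc(J+M)}{(n-1)!}.
\]
Thus $\Phi(M)$ is the average of $\prod_i(1+nM_{i,\pi(i)})$ over these permutations, and $\Phi(M^T)=\Phi(M)$.

The \textit{Seidel matrix} $S$ of a tournament $T$ has zero diagonal, and $S_{ij}=1=-S_{ji}$ whenever $i$ beats $j$. For $n\ge2$ and $K=S/n$ we have
\begin{equation}\label{eq:CT}
    C(T)=\Phi(K)\,\frac{(n-1)!}{2^n}.
\end{equation}
More generally, we call $K$ \textit{admissible} if it is real and skew-symmetric with $\norm K_\mx\le1/n$.

For a real matrix $M$ with $\norm M_\op<1$, set
\[
    Z(M)=\frac{\det(I-M)}{\sqrt{\det(I-M^TM)}}.
\]
Expanding the logarithms gives
\begin{equation}\label{eq:logZ}
    \log Z(M)=\sum_{m\ge1}\frac1m\Big(\frac12\tr\big((M^TM)^m\big)-\tr(M^m)\Big).
\end{equation}

\subsection{Standard Facts}
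We quote three theorems. The first is Tutte's directed matrix-tree theorem \cite{Tutte}, applied after joining every vertex to a new root by an arc of weight $1$.

\begin{fact}\label{fact:tree}
    For every complex matrix $M$,
    \[
        \det\big(I+\diag(M\one)-M\big)=\sum_F\prod_{(i,j)\in F}M_{ij},
    \]
    where $F$ ranges over the sets of arcs on $[n]$ that contain no loop or directed cycle and have all outdegrees at most one.
\end{fact}

\begin{fact}[Bregman \cite{Bregman}]\label{fact:bregman}
    A $0$-$1$ matrix with row sums $d_1,\dots,d_n\ge1$ has permanent at most $\prod_i(d_i!)^{1/d_i}$.
\end{fact}

\begin{fact}[Andr\'e; see \cite{Stanley}]\label{fact:andre}
    Let $\tau_m$ be the proportion of permutations $\pi$ of $[2m-1]$ with $\pi(1)<\pi(2)>\pi(3)<\cdots$. Then $\sum_{m\ge1}\tau_mz^{2m-1}=\tan z$ for $|z|<\pi/2$.
\end{fact}

Applying AM--GM and Cauchy--Schwarz to the singular values of a $k\times k$ matrix $M$ gives
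\begin{equation}\label{eq:amgm}
    |\det M|\le\big(\norm M_*/k\big)^k\le\big(\norm M_F^2/k\big)^{k/2}.
\end{equation}
Throughout, $\gamma$ is a standard Gaussian vector in $\R^n$. For $w\in\C^n$, real $M$, and $0\le2a\norm M_\op^2<1$, we have
\begin{equation}\label{eq:gauss}
    \E e^{\gamma^Tw}=e^{w^Tw/2},\qquad \E e^{a\norm{M^T\gamma}_2^2}=\prod_j\big(1-2a\sigma_j(M)^2\big)^{-1/2}.
\end{equation}
Finally, we use uniform integrability in the following form: if $V_n\to0$ in probability and $\E|V_n|^p=O(1)$ for some $p>1$, then $\E V_n\to0$.

\section{Cycle counts for balanced matrices}\label{sec:cyc}

This section proves the determinant formula.

\begin{proposition}\label{prop:cyc}
    Fix $A_0<\infty$. Let $B$ be a real matrix with $B\one=B^T\one=0$, $\norm B_\mx\le A_0/n$, and $\norm B_\op\le2/3$. Then $\Phi(B)=Z(B)+o(1)$.
\end{proposition}

We assume these hypotheses throughout the section, and implied constants may depend on $A_0$. Note that $\norm B_F\le A_0$.

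A \textit{linear forest} is a set of arcs on $[n]$ forming vertex-disjoint directed paths. Let $q_k$ be the sum of $\prod_{(i,j)\in F}B_{ij}$ over the linear forests $F$ with $k$ arcs, so that $q_0=1$ and $q_n=0$. Write
\[
    q(z)=\sum_{k=0}^nq_kz^k,\qquad \Phi(zB)=\sum_{k=0}^nf_kz^k.
\]
A set of $k<n$ arcs lies in $(n-k-1)!$ directed $n$-cycles on $[n]$ if it is a linear forest, and in none otherwise. Hence
\begin{equation}\label{eq:fq}
    f_k=\omega_kq_k\quad(k<n),\qquad\text{where }\ \omega_k=\prod_{j=1}^k\frac n{n-j}.
\end{equation}
Since $\omega_k\to1$ for fixed $k$, we expect $\Phi(B)$ to be close to $q(1)$. We first express $q$ as an expectation, then bound the coefficients $q_k$ and $f_k$, and finally evaluate $q(1)$.

\subsection{A probabilistic identity for linear forests}
Let $\xi_1,\dots,\xi_n$ be independent copies of $2e^{i\theta}$, where $\theta$ has density $(1+\cos\theta)/2\pi$ on $[0,2\pi]$. Then
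\begin{equation}\label{eq:moments}
    \E\xi_j=1,\qquad\E\xi_j^m=0\quad(m\ge2).
\end{equation}
With $\xi=(\xi_1,\dots,\xi_n)^T$, define
\[
    w=B\xi,\qquad L=\diag(w)-B\diag(\xi).
\]

\begin{lemma}\label{lem:identity}
    For all $z\in\C$, we have $q(z)=\E\det(I+zL)$.
\end{lemma}

\begin{proof}
    Apply Fact \ref{fact:tree} to $M=zB\diag(\xi)$. The term of $F$ is $z^{|F|}\prod_{(i,j)\in F}B_{ij}$ multiplied by $\prod_j\xi_j^{d_j}$, where $d_j$ is the indegree of $j$ in $F$. By \eqref{eq:moments}, the last product has mean $1$ if all $d_j\le1$, that is, if $F$ is a linear forest. Otherwise it has mean $0$.
\end{proof}

\subsection{Bounds on the coefficients}
We begin with a subgaussian estimate for a single $\xi_j$.

\begin{lemma}\label{lem:mgf}
    For all $y\in\C$, we have $\E e^{\re(y\xi_1)}\le e^{\re y+|y|^2}$.
\end{lemma}

\begin{proof}
    Put $b_k=|y|^{2k}/(k!\,(k+1)!)$. Expanding $\exp(ye^{i\theta})\exp(\bar ye^{-i\theta})$ and integrating against the density of $\theta$ gives
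    \[
        \E e^{\re(y\xi_1)}=\sum_{k\ge0}(k+1+\re y)\,b_k.
    \]
    For $k\ge1$ we have $kb_k\le|y|^2b_{k-1}/2$, so this is at most $(1+\re y+|y|^2/2)\sum_kb_k$. The first factor is at most $e^{\re y+|y|^2/2}$. The second is at most $e^{|y|^2/2}$, because $(k+1)!\ge2^k$.
\end{proof}

Let $\beta=\sqrt{10/9}$. Since $2\beta^2\norm B_\op^2\le80/81$ and $\norm B_F\le A_0$, formula \eqref{eq:gauss} gives
\begin{equation}\label{eq:gaussB}
    \E e^{\beta^2\norm{B^T\gamma}_2^2}=O(1).
\end{equation}

\begin{lemma}\label{lem:fine}
    We have $\E e^{\beta^2\norm w_2^2/2}=O(1)$, and
    \begin{equation}\label{eq:detbound}
        |\det(I+zL)|=O\big(e^{|z|^2\norm w_2^2/2}\big)\qquad(|z|\le\beta).
    \end{equation}
    Consequently $|q_k|=O(\beta^{-k})$, uniformly in $k$.
\end{lemma}

\begin{proof}
    Let $\gamma,\gamma'$ be standard Gaussian vectors, independent of each other and of $\xi$, and put $y=\beta B^T(\gamma+i\gamma')$. Then $\sum_jy_j=0$, since $B\one=0$. By \eqref{eq:gauss}, Lemma \ref{lem:mgf}, and \eqref{eq:gaussB},
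    \[
        \E e^{\beta^2\norm w_2^2/2}=\E e^{\re(y^T\xi)}\le\E e^{\norm y_2^2}=\Big(\E e^{\beta^2\norm{B^T\gamma}_2^2}\Big)^2=O(1).
    \]

    Next, $\sum_iw_i=0$ since $B^T\one=0$. Also $|w_i|\le2A_0$, and the entries of $B\diag(\xi)$ are $O(1/n)$. It follows that $\tr L=O(1)$ and $\norm L_F^2\le\norm w_2^2+O(1)$. By \eqref{eq:amgm},
    \[
        |\det(I+zL)|\le\Big(1+\frac{2\re(z\tr L)+|z|^2\norm L_F^2}n\Big)^{n/2}\le e^{\re(z\tr L)+|z|^2\norm L_F^2/2},
    \]
    which proves \eqref{eq:detbound}. Lemma \ref{lem:identity} now shows that $q(z)=O(1)$ on the circle $|z|=\beta$, and Cauchy's estimate bounds $q_k$.
\end{proof}

When $k$ is comparable to $n$, the factor $\omega_k$ can outweigh $\beta^{-k}$. In that range a rough bound on $f_k$ is enough.

\begin{lemma}\label{lem:rough}
    Uniformly in $k$, we have $|f_k|\le e^{O(\sqrt n)}(3/4)^k$.
\end{lemma}

\begin{proof}
    By Cauchy's estimate it suffices to show that $|\Phi(zB)|\le e^{O(\sqrt n)}$ for $|z|=4/3$. Put $M=J+zB$, and let $M=V_1\Sigma V_2^*$ be a singular value decomposition, with $\Sigma=\diag(s_1,\dots,s_n)$. Since $M^*M=J+|z|^2B^TB$ and $B\one=0$, we have $s_1=1$ and $s_j\le8/9$ for $j\ge2$. Moreover $\sum_js_j\le\sqrt n\,\norm M_F=O(\sqrt n)$.

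    Let $g_1,\dots,g_n$ be independent standard complex Gaussians, so that $|g_j|^2$ is exponential with mean $1$. Put $X=V_1\Sigma^{1/2}g$ and $Y=\overline{V_2\Sigma^{1/2}g}$. Then $\E X_iY_j=M_{ij}$ and $\E X_iX_j=\E Y_iY_j=0$. By Wick's formula, $\E\prod_{i\in U}X_iY_i=\per M[U]$ for every $U\subseteq[n]$. Let $\Lambda=\diag(X_1Y_1,\dots,X_nY_n)$, and let $M'$ be $M$ with its first row replaced by zeros. Expanding in principal minors,
    \[
        \E\det(\Lambda-M')=\sum_{U\subseteq[n]\setminus\{1\}}(-1)^{|U|}\det M[U]\,\per M[U^c]=\cyc M.
    \]
    To see the last equality, note that in the middle sum a permutation is counted once for each set of its cycles avoiding $1$, with sign $-1$ for each cycle in the set. These signs cancel unless the permutation has only one cycle.

    Put $Q=\sum_js_j|g_j|^2$. Then $\norm\Lambda_*\le\norm X_2\norm Y_2=Q$, while $\norm{M'}_*\le\sqrt n\,\norm M_F=O(\sqrt n)$. We apply \eqref{eq:amgm}, followed by the inequality $x^n\le n!\,t^{-n}e^{tx}$ for $x\ge0$ with $t=1-1/n$:
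    \[
        |\Phi(zB)|\le\frac{\E\big(Q+O(\sqrt n)\big)^n}{(n-1)!}\le e^{O(\sqrt n)}\,\E e^{tQ}=e^{O(\sqrt n)}\prod_j(1-ts_j)^{-1}.
    \]
    The factor with $j=1$ equals $n$, and the others have product at most $\exp(9\sum_js_j)=e^{O(\sqrt n)}$.
\end{proof}

\subsection{Asymptotics of the forest polynomial}
The following observation will be used twice.

\begin{lemma}\label{lem:product}
    Let $x\in\C^n$ have independent coordinates with a common fixed distribution of finite fourth moment, and let $v=Bx$ or $v=B^Tx$. Then, in probability,
    \[
        \norm v_\infty\to0\qquad\text{and}\qquad e^{v^Tv/2}\prod_j(1+v_j)\to1.
    \]
\end{lemma}

\begin{proof}
    As $B\one=B^T\one=0$, we have $\sum_jv_j=0$, and we may assume that $\E x=0$. Each $v_j$ is then a sum of $n$ independent centered variables with coefficients $O(1/n)$, so $\E|v_j|^4=O(n^{-2})$. Hence $\E\sum_j|v_j|^3=O(n^{-1/2})$. This gives the first claim, and the second follows from $\log(1+v_j)=v_j-v_j^2/2+O(|v_j|^3)$.
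\end{proof}

\begin{lemma}\label{lem:limit}
    We have $q(1)=Z(B)+o(1)$.
\end{lemma}

\begin{proof}
    By Lemma \ref{lem:product}, $\norm w_\infty\le1/2$ with probability $1-o(1)$. On this event, expansion in principal minors gives
    \[
        \frac{\det(I+L)}{\prod_i(1+w_i)}=\sum_{k\ge0}(-1)^k\sum_{|U|=k}\det B[U]\prod_{i\in U}\frac{\xi_i}{1+w_i}.
    \]
    We compare this with $\det(I-B)=\sum_k(-1)^k\sum_{|U|=k}\det B[U]$. By \eqref{eq:amgm}, $|\det B[U]|\le(A_0\sqrt k/n)^k$ when $|U|=k\ge1$. So in both series the $k$th term has modulus at most $(4A_0\sqrt k)^k/k!$, which is summable and independent of $n$.

    Now fix $k$. Removing the denominators $1+w_i$ changes the $k$th term by $O_k(\norm w_\infty)$. The remaining sum $\sum_{|U|=k}\det B[U]\prod_{i\in U}\xi_i$ has mean $\sum_{|U|=k}\det B[U]$. Its variance is $O_k(1/n)$, because disjoint sets give independent terms and only $O_k(n^{2k-1})$ pairs of sets intersect. Thus the difference between the two series tends to $0$ in probability, and $\det(I-B)=O(1)$.

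    By Lemma \ref{lem:product}, it follows that $e^{w^Tw/2}\det(I+L)-\det(I-B)\to0$ in probability. Lemma \ref{lem:fine} shows that $|e^{-w^Tw/2}|\le e^{\norm w_2^2/2}$ is bounded in probability, so
    \[
        \det(I+L)-\det(I-B)\,e^{-w^Tw/2}\to0
    \]
    in probability as well. This difference is $O(e^{\norm w_2^2/2})$ by \eqref{eq:detbound}, so its moment of order $\beta^2>1$ is bounded. Taking expectations,
    \begin{equation}\label{eq:q1}
        q(1)=\det(I-B)\,\E e^{-w^Tw/2}+o(1).
    \end{equation}

    To evaluate the last expectation, take $\gamma$ independent of $\xi$ and put $y=B^T\gamma$. By \eqref{eq:moments}, $\E e^{t\xi_j}=1+t$ for all $t\in\C$. Together with \eqref{eq:gauss}, this gives the exact identity
    \[
        \E e^{-w^Tw/2}=\E e^{i\gamma^TB\xi}=\E\prod_j(1+iy_j).
    \]
    The product has modulus at most $e^{\norm y_2^2/2}$, which has bounded second moment by \eqref{eq:gaussB}. By Lemma \ref{lem:product} with $x=i\gamma$, the ratio of the product to $e^{\norm y_2^2/2}$ tends to $1$ in probability. Therefore
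    \[
        \E e^{-w^Tw/2}=\E e^{\norm y_2^2/2}+o(1)=\det(I-B^TB)^{-1/2}+o(1),
    \]
    and the lemma follows from \eqref{eq:q1}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cyc}}
By \eqref{eq:fq},
\[
    |\Phi(B)-q(1)|\le\sum_{k\le n^{2/3}}(\omega_k-1)|q_k|+\sum_{k>n^{2/3}}\big(|f_k|+|q_k|\big).
\]
The second sum is $o(1)$ by Lemmas \ref{lem:fine} and \ref{lem:rough}. In the first sum, $\omega_k\le(1-n^{-1/3})^{-k}\le\beta^{k/2}$ for large $n$, so the $k$th term is $O(\beta^{-k/2})$. It also tends to $0$ for each fixed $k$, so this sum is $o(1)$ by dominated convergence. Lemma \ref{lem:limit} finishes the proof.\qed

\section{Sinkhorn scaling with padding}\label{sec:scaling}

We now pass from matrices with zero line sums to nearly regular tournaments.

\begin{proposition}\label{prop:scaling}
    Let $K$ be admissible, with $\norm K_\op\le0.65$ and $\norm{K\one}_2=o(\sqrt n)$. Then $\Phi(K)\le Z(K)+o(1)$. If moreover $\norm{K\one}_2=o(1)$, then $\Phi(K)=Z(K)+o(1)$.
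\end{proposition}

Starting from $K_0=K$, we define matrices $K_m$ such that $J+K_m$ is entrywise nonnegative and $\one^TK_m\one=0$. Given $K_m$, put $u=u^{(m)}=K_m\one$, so that $u_i\ge-1$ and $\sum_iu_i=0$. Set
\begin{equation}\label{eq:step}
    r_i=\max\{1+u_i,\,1/e\},\qquad (K_{m+1})_{ji}=\frac{(K_m)_{ij}-u_i/n}{r_i}.
\end{equation}
In words, we add a constant to row $i$ of $J+K_m$ to raise its sum to $r_i$, divide the row by $r_i$, and transpose. In particular $K_{m+1}^T\one=0$ and
\[
    (J+K_{m+1})_{ji}\ge(J+K_m)_{ij}/r_i\ge0,
\]
so the process can continue. Since $u_i\ge-1$, we have $r_i\le e^{u_i}$, and hence $\prod_ir_i\le1$. Every permutation uses each row once, so
\begin{equation}\label{eq:monotone}
    \Phi(K_m)\le\Big(\prod_ir_i\Big)\Phi(K_{m+1})\le\Phi(K_{m+1}).
\end{equation}
The first inequality is an equality if $r_i=1+u_i$ for all $i$. Write
\[
    \eps_m=\norm{u^{(m)}}_2/\sqrt n,\qquad\mu_m=\norm{u^{(m)}}_\infty,
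\]
so that $\eps_m\le\mu_m$ and $\eps_0=o(1)$.

\begin{lemma}\label{lem:converge}
    For large $n$ we have $\sum_{m\ge0}\eps_m=O(\eps_0)$, and $K_{2m}$ converges as $m\to\infty$ to a matrix $B$ that satisfies the hypotheses of Proposition \ref{prop:cyc} with an absolute constant $A_0$. Moreover $\norm{B-K}_F+|\tr B|=o(1)$.
\end{lemma}

\begin{proof}
    We first analyze one step, assuming $\norm{K_m}_\mx\le A/n$. Put $v_i=1/r_i-1$. Then $|v_i|\le e|u_i|$, and $|v_i|\le\frac{10}9|u_i|$ if $\mu_m\le\frac1{10}$. From \eqref{eq:step},
    \begin{equation}\label{eq:change}
        |(K_{m+1}^T-K_m)_{ij}|\le e(A+1)|u_i|/n
    \end{equation}
    and
    \begin{equation}\label{eq:newsums}
        u^{(m+1)}=K_m^T\one+(I-J)K_m^Tv.
    \end{equation}
    By \eqref{eq:change} and Cauchy--Schwarz,
    \begin{equation}\label{eq:frob}
        \norm{K_{m+1}^T-K_m}_F+|\tr K_{m+1}-\tr K_m|\le2e(A+1)\eps_m.
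    \end{equation}
    For $m\ge1$ the term $K_m^T\one$ in \eqref{eq:newsums} vanishes. As $I-J$ is an orthogonal projection, we obtain for such $m$ that
    \begin{align}
        \mu_{m+1}&\le2A\norm v_1/n\le2eA\eps_m,\label{eq:mu}\\
        \eps_{m+1}&\le\tfrac23\cdot\tfrac{10}9\,\eps_m\le\tfrac34\eps_m\qquad\text{if }\norm{K_m}_\op\le\tfrac23\text{ and }\mu_m\le\tfrac1{10}.\label{eq:contract}
    \end{align}

    Consider the first two steps. Since $|u_i|\le A$, inequality \eqref{eq:change} shows that $K_1$ and $K_2$ have entries $O(1/n)$. Since $K_0^T\one=-u^{(0)}$, identity \eqref{eq:newsums} gives $\eps_1=O(\eps_0)$. Then \eqref{eq:mu} gives $\eps_2\le\mu_2=O(\eps_0)$, and \eqref{eq:frob} gives $\norm{K_2}_\op\le0.65+O(\eps_0)$.

    Fix an absolute constant $A_0$ with $\norm{K_2}_\mx\le(A_0-1)/n$. We claim that, for large $n$ and all $m\ge2$,
    \begin{equation}\label{eq:invariant}
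        \norm{K_m}_\mx\le A_0/n,\qquad\norm{K_m}_\op\le\tfrac23,\qquad\mu_m\le\tfrac1{10}.
    \end{equation}
    This holds for $m=2$. Suppose it holds for $2,\dots,m$. By \eqref{eq:contract}, $\eps_j\le(3/4)^{j-2}\eps_2$ for $2\le j\le m+1$. So by \eqref{eq:mu},
    \[
        \mu_2+\dots+\mu_{m+1}\le\mu_2+8eA_0\eps_2=O(\eps_0).
    \]
    By \eqref{eq:change}, either $K_{m+1}$ or its transpose differs from $K_2$ by $O(\eps_0/n)$ in each entry, and hence by $O(\eps_0)$ in spectral norm. The implied constants do not depend on $m$, and $\eps_0=o(1)$, so \eqref{eq:invariant} holds for $m+1$.

    The claim is proved, and with it $\sum_m\eps_m=O(\eps_0)$. By \eqref{eq:frob}, $K_{2m}$ converges to a matrix $B$ with $\norm{B-K}_F+|\tr B-\tr K|=O(\eps_0)$, and $\tr K=0$. Finally, $B\one=0$ because $\eps_m\to0$, and the other hypotheses of Proposition \ref{prop:cyc} pass to the limit.
\end{proof}

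\begin{proof}[Proof of Proposition \ref{prop:scaling}]
    Let $B$ be given by Lemma \ref{lem:converge}. We first compare $Z(B)$ and $Z(K)$ using \eqref{eq:logZ}. Consider the trace of a product of $\ell\ge2$ factors, each equal to $B$ or $B^T$. Replacing them one at a time by $K$ or $K^T$ changes this trace by at most
    \[
        \ell\,(2/3)^{\ell-2}\,\norm{B-K}_F\,\max\{\norm B_F,\norm K_F\}.
    \]
    The only other term in \eqref{eq:logZ} is $\tr B=o(1)$. Summing, we get $\log Z(B)=\log Z(K)+o(1)$. Comparing $K$ with the zero matrix in the same way gives $\log Z(K)=O(1)$. Thus \eqref{eq:monotone} and Proposition \ref{prop:cyc} yield
    \[
        \Phi(K)\le\Phi(B)=Z(B)+o(1)=Z(K)+o(1).
    \]

    If $\norm{K\one}_2=o(1)$, then $\sum_m\norm{u^{(m)}}_2=O(\sqrt n\,\eps_0)=o(1)$. So $r_i=1+u_i$ at every step, and $\prod_ir_i=\exp(O(\norm{u^{(m)}}_2^2))$ because $\sum_iu_i=0$. The equality case of \eqref{eq:monotone} now gives $\Phi(K)=(1+o(1))\Phi(B)$.
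\end{proof}

\section{Upper bound on $Z(K)$}\label{sec:Z}

In this section we check the spectral hypothesis of Proposition \ref{prop:scaling} and bound its right-hand side.

\begin{proposition}\label{prop:Z}
    If $K$ is admissible, then $\norm K_\op\le0.65$ for large $n$, and
    \[
        Z(K)\le\frac{\cosh1}{\cos1}+o(1).
    \]
\end{proposition}

For $x\in\R^n$, let $x^\dn$ list the numbers $|x_i|$ in nonincreasing order. Let $H$ be the symmetric $0$-$1$ matrix with $H_{ij}=1$ exactly when $i+j\le n+1$. The next lemma is a weaker variant of \cite[Corollary 3.4]{FH}.

\begin{lemma}\label{lem:rearrange}
    Let $S$ be real and skew-symmetric with $\norm S_\mx\le1$. For all $x,y\in\R^n$ and $k\ge1$,
    \[
        x^TS^ky\le(x^\dn)^TH^ky^\dn.
    \]
\end{lemma}

\begin{proof}
    Let $k=1$. Write $x=\int_0^\infty x(t)\,dt$, where $x(t)_i=\sgn x_i$ if $|x_i|>t$ and $x(t)_i=0$ otherwise. Then also $x^\dn=\int_0^\infty x(t)^\dn\,dt$. Doing the same for $y$, we may assume that $x,y\in\{0,\pm1\}^n$, with supports of sizes $a$ and $b$.

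    Let $c_\pm$ be the number of $i$ with $x_iy_i=\pm1$, and put $d=\max\{a+b-n,0\}$, so that $c_++c_-\ge d$. The sum $\sum_{i,j}x_iS_{ij}y_j$ over the two supports has $ab$ terms, each at most $1$. By skew-symmetry, the $c_+^2$ terms with $x_iy_i=x_jy_j=1$ sum to zero, and so do the $c_-^2$ terms with $x_iy_i=x_jy_j=-1$. Hence
    \[
        x^TSy\le ab-c_+^2-c_-^2\le ab-\frac{d^2}2\le ab-\binom d2.
    \]
    The last expression counts the pairs $(i,j)\in[a]\times[b]$ with $i+j\le n+1$, so it equals $(x^\dn)^THy^\dn$.

    Now suppose the lemma holds for $k$, and put $h=H^kx^\dn$. Then $x^TS^{k+1}y\le h^T(Sy)^\dn$. The vector $h$ is nonnegative and nonincreasing, so by permuting its coordinates and changing signs we find $x'$ with $(x')^\dn=h$ and $h^T(Sy)^\dn=(x')^TSy$. By the case $k=1$, this is at most $h^THy^\dn=(x^\dn)^TH^{k+1}y^\dn$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
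    Let $S=nK$, and put $p_m=\sum_j\sigma_j(K)^{2m}=(-1)^m\tr(K^{2m})$. Applying Lemma \ref{lem:rearrange} with $x=(-1)^me_j$ and $y=e_j$, and summing over $j$, we get
    \[
        p_m\le n^{1-2m}\,e_1^TH^{2m}e_1=n^{1-2m}\,\one^TH^{2m-2}\one.
    \]
    The right side is the proportion of sequences in $[n]^{2m-1}$ in which any two consecutive terms have sum at most $n+1$. For fixed $m$, it tends to the volume of
    \[
        \{t\in[0,1]^{2m-1}:t_i+t_{i+1}\le1\text{ for }1\le i\le2m-2\}.
    \]
    Replacing $t_i$ by $1-t_i$ for even $i$ turns the constraints into $t_1\le t_2\ge t_3\le\cdots$. So the volume is the number $\tau_m$ of Fact \ref{fact:andre}, and $p_m\le\tau_m+o(1)$.

    The nonzero singular values of a real skew-symmetric matrix come in equal pairs. Hence $2\norm K_\op^4\le p_2\le\frac13+o(1)$, and the first assertion follows from $6^{-1/4}<0.65$.

    Odd powers of $K$ have trace zero, so \eqref{eq:logZ} reads $\log Z(K)=\sum_{m\text{ odd}}p_m/m$. Since $\norm K_F\le1$, we have $p_m\le0.65^{2m-2}$, and the tail of this series is uniformly small. Therefore, by Fact \ref{fact:andre},
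    \[
        \limsup_{n\to\infty}\log Z(K)\le\sum_{m\text{ odd}}\frac{\tau_m}m=\int_0^1(\tan z+\tanh z)\,dz=\log\frac{\cosh1}{\cos1}.\qedhere
    \]
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

It remains to see that an extremal tournament is nearly regular. We need only a weak form of \cite[Proposition 8.1]{DW}.

\begin{lemma}\label{lem:regular}
    Let $T$ be an $n$-vertex tournament with Seidel matrix $S$, and put $K=S/n$. If $C(T)\ge(n-1)!/2^n$, then $\norm{K\one}_2=o(\sqrt n)$.
\end{lemma}

\begin{proof}
    Put $u=K\one$. The outdegree $d_i$ of vertex $i$ satisfies $1\le d_i\le n(1+u_i)/2$, and Stirling's formula gives $(d_i!)^{1/d_i}\le d_i/e+O(\log n)$. Also $1+t\le e^{t-t^2/4}$ for $|t|\le1$, where the right side is bounded away from zero. Each Hamiltonian cycle contributes $1$ to the permanent of the adjacency matrix. So by Fact \ref{fact:bregman} and $\sum_iu_i=0$,
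    \[
        C(T)\le\Big(\frac n{2e}\Big)^n\prod_i\big(1+u_i+o(1)\big)\le\Big(\frac n{2e}\Big)^n\exp\Big(-\frac{\norm u_2^2}4+o(n)\Big).
    \]
    Since $(n-1)!/2^n=(n/2e)^ne^{o(n)}$, we conclude that $\norm u_2^2=o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
    For each $n$, choose $T$ with $C(T)=C(n)$, and let $K$ be as in Lemma \ref{lem:regular}. Then $C(T)$ is at least the average $(n-1)!/2^n$, so $\norm{K\one}_2=o(\sqrt n)$. Propositions \ref{prop:scaling} and \ref{prop:Z} give
    \[
        \Phi(K)\le Z(K)+o(1)\le\frac{\cosh1}{\cos1}+o(1),
    \]
    and the theorem follows from \eqref{eq:CT}.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

Let $S$ be the Seidel matrix of $R_n$. As in \cite{FH} and \cite[Lemma 9.1]{DW}, we reduce it to the transitive tournament by changing signs.

\begin{lemma}\label{lem:carousel}
    For all $z\in\C$, we have $\det(I+zS)=\frac12\big((1+z)^n+(1-z)^n\big)$.
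\end{lemma}

\begin{proof}
    Place the vertices of $R_n$ at angles $\theta_j=2\pi j/N$, where $N$ is whichever of $n$ and $n+1$ is odd. These angles are distinct modulo $\pi$, and $S_{ij}=\sgn\sin(\theta_j-\theta_i)$. Subtracting $\pi$ from $\theta_j$ negates row $j$ and column $j$, which preserves $\det(I+zS)$. We may therefore move all the angles into $[0,\pi)$ and sort them, so that $S_{ij}=\sgn(j-i)$.

    Now $\det(I+zS+t\one\one^T)$ is an affine function of $t$. At $t=\pm z$ the matrix is triangular, with determinant $(1\pm z)^n$. The value at $t=0$ is the average of these two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
    Put $K=S/n$. By Lemma \ref{lem:carousel}, $\det(I+zK)\to\cosh z$ for each $z\in\C$. Since $I-K^TK=(I+iK)(I-iK)$, it follows that $Z(K)\to\cosh1/\cos1$. Every row sum of $S$ lies in $\{0,\pm1\}$, so $\norm{K\one}_2\le n^{-1/2}$, and $\norm K_\op\le0.65$ for large $n$ by Proposition \ref{prop:Z}. The second part of Proposition \ref{prop:scaling} gives $\Phi(K)\to\cosh1/\cos1$, and we conclude by \eqref{eq:CT}.
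\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} together prove Theorem \ref{thm:main}.

\section{Hamiltonian paths}\label{sec:paths}

Following \cite{DW}, we obtain both bounds for paths by adding a vertex.

\begin{proof}[Proof of Theorem \ref{thm:paths}]
    Join a new vertex to an $n$-vertex tournament by independent, uniformly oriented edges. Each Hamiltonian path closes into a Hamiltonian cycle with probability $1/4$. Hence $P(n)\le4C(n+1)$, as observed by Alon \cite{Alon}, and the upper bound follows from Theorem \ref{thm:upper}.

    For the lower bound, append a zero row and a zero column to the Seidel matrix of $R_n$, and divide by $n+1$. The result is an admissible matrix $K$ of order $n+1$. In the definition of $\Phi(K)$, arcs at the new vertex have weight $1$, arcs of $R_n$ have weight $2$, and their reverses have weight $0$. So $\Phi(K)=2^{n-1}P(R_n)/n!$. As before, $\norm{K\one}_2=o(1)$, and $\det(I+zK)\to\cosh z$ by Lemma \ref{lem:carousel}. Propositions \ref{prop:scaling} and \ref{prop:Z} give $\Phi(K)\to\cosh1/\cos1$. Since $P(R_n)\le P(n)$, the proof is complete.
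\end{proof}

\end{document}
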